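\documentclass[12pt]{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newcommand{\calC}{\mathcal{C}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\Dec}{\mathrm{Dec}}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\Nom}{\mathbf{Nom}}
\newcommand{\N}{\mathbb{N}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Markov's principle and the Unity and Identity\\ of decidable objects and sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Menni showed that, in a pre-cohesive topos over a Boolean base, decidable objects and double-negation sheaves are Adjointly Opposite. We extend this theorem to local hyperconnected geometric morphisms with arbitrary codomain, replacing the functor of pieces by a form of Markov's principle. This principle is necessary and sufficient for the result to hold with parameters, and pre-cohesion is equivalent to the stronger principle of omniscience. We deduce a classification of the pre-cohesive morphisms with a given domain by subobjects of $\Omega$. In particular, a topos is pre-cohesive over a Boolean base if and only if every object has a dense, decidable and omniscient subobject. Examples show that the implications between these conditions are strict, and that a left adjoint to the discrete inclusion does not suffice for the theorem, even over a Boolean base.
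\end{abstract}

\section{Introduction}

Lawvere's reading of Cantor \cite{Lawvere94} places a category of abstract sets inside a category of spaces in two opposite ways, once as the discrete spaces and once as the codiscrete ones. Formally, a {\em unity and identity of adjointly opposites} (UIAO) is a functor with a left and a right adjoint, both full and faithful \cite{Lawvere96}. We say that it is a UIAO {\em for} the essential images of these adjoints, in that order. When the two images can be described inside the category of spaces, the sets need not be given in advance.

Let $p:\calE\to\calS$ be a geometric morphism between elementary toposes, with $p^*$ full and faithful. The objects in the essential image of $p^*$ are called {\em discrete}. The morphism is {\em hyperconnected} if the counit $p^*p_*\to 1$ is monic, {\em local} if $p_*$ has a right adjoint $p^!$, and {\em essential} if $p^*$ has a left adjoint $p_!$. It is {\em pre-cohesive} if it has all three properties and $p_!$ preserves finite products, and {\em stably} so if its slices over objects of $\calS$ are all pre-cohesive \cite{LawvereMenni}. We write $\Dec(\calE)$ for the full subcategory of decidable objects, those with complemented diagonal.

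McLarty \cite{McLarty} obtained a UIAO for $\Dec(\calE)$ and the category $\calE_{\neg\neg}$ of double-negation sheaves from axioms about global elements. Menni proved that $p_*$ is such a UIAO whenever $\calS$ is Boolean and $p$ is stably pre-cohesive \cite[Corollary~2.6]{Menni18}. He also showed that the UIAO exists exactly when $\Dec(\calE)\to\calE$ has a right adjoint reflecting $0$ \cite[Corollary~4.6]{Menni18}. Later he removed stability: if $\calS$ is Boolean, $p$ is hyperconnected and essential, and $p_!$ preserves finite products, then $p$ is locally connected and the discrete objects are the decidable ones \cite{Menni24}. In the converse direction, Ruiz-Hern\'andez and Sol\'orzano \cite{RS} characterized pre-cohesion over $\Dec(\calE)$ by means of decidable subobjects and decidable quotients, assuming that every non-initial object has a global element.

In these results the base is Boolean, and the coincidence of discrete and decidable objects is either built into the axioms or deduced from a product-preserving $p_!$. We shall dispense with both the Boolean base and the functor $p_!$. To explain how, we use the internal language of $\calE$.

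Call a subobject $\Sigma\le\Omega$ {\em implicative} if it contains $\top$ and is closed under $\wedge$ and $\Rightarrow$. A {\em $\Sigma$-subobject} is one whose characteristic map factors through $\Sigma$. An object is {\em $\Sigma$-decidable} if its diagonal is a $\Sigma$-subobject, and $\Dec_\Sigma(\calE)$ is the full subcategory of these objects. The formula
\[
j\varphi \;=\; \forall\sigma\in\Sigma.\,\big((\varphi\Rightarrow\sigma)\Rightarrow\sigma\big)
\]
defines a local operator, being a pointwise meet of the local operators $(-\Rightarrow\sigma)\Rightarrow\sigma$. We denote its category of sheaves by $\calE_\Sigma$. The words {\em dense}, {\em closed} and {\em separated} refer to $j$. We say that an object $A$
\begin{itemize}
\item is {\em omniscient} if, for all $\alpha\in\Sigma^A$, both $\exists a.\,\alpha(a)$ and $\forall a.\,\alpha(a)$ belong to $\Sigma$;
\item is {\em Markov} if $j(\exists a.\,\alpha(a))\Rightarrow\exists a.\,\alpha(a)$ for all $\alpha\in\Sigma^A$ with at most one witness, that is, such that $\forall a,b.\,(\alpha(a)\wedge\alpha(b)\Rightarrow a=b)$;
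\item {\em satisfies the shift} if $(\forall a.\,j\varphi(a))\Rightarrow j(\forall a.\,\varphi(a))$ for all $\varphi\in\Omega^A$.
\end{itemize}
For $\Sigma=2=\{\bot,\top\}$ we get $\Dec_\Sigma(\calE)=\Dec(\calE)$ and $\calE_\Sigma=\calE_{\neg\neg}$. If moreover $A$ is a natural numbers object, the three properties are the limited principle of omniscience, Markov's principle and the double-negation shift.

Now let $p:\calE\to\calS$ be local and hyperconnected, and take $\Sigma=p^*\Omega_\calS$. This is an implicative subobject of $\Omega$, equal to $2$ precisely when $\calS$ is Boolean. We compare the following statements.
\begin{enumerate}
\item The morphism $p$ is pre-cohesive.
\item Every discrete object is omniscient.
\item Every discrete object is Markov.
\item For every object $T$ of $\calE$ and every discrete $A$, each dense monomorphism in $\calE/T$ from $T^*A$ to a $T^*\Sigma$-decidable object is an isomorphism.
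\item The functor $p_*$ is a UIAO for $\Dec_\Sigma(\calE)$ and $\calE_\Sigma$.
\item Every $\Sigma$-decidable object satisfies the shift.
\end{enumerate}
We refer to them as (1)--(6) throughout. Statement (5) turns out to be the case $T=1$ of (4), so we regard (4) as the Unity and Identity with parameters. Theorems~\ref{ThmMarkov} and~\ref{ThmOmni} show that
\[
(1)\Leftrightarrow(2)\;\Longrightarrow\;(3)\Leftrightarrow(4)\;\Longrightarrow\;(5)\Leftrightarrow(6).
\]
Theorems~\ref{ThmIntrinsicUI} and~\ref{ThmClassification} then characterize the three situations in terms of $\calE$ and $\Sigma$, without assuming any adjoint. Finally, Theorem~\ref{ThmStrict} shows that neither of the one-way implications can be reversed, and that (5) may fail, even if $\calS$ is Boolean and $p$ is essential.

\begin{remark}
The ingredients above have a history. For $\Sigma=p^*\Omega_\calS$, the $\Sigma$-subobjects are the definable subobjects of Barr and Par\'e \cite{BarrPare}, and $j$ expresses Johnstone's fibrewise density \cite{Johnstone89}. Asking that equality and the quantifiers take values in an object $\Sigma$ is how Taylor defines discrete, overt and compact objects \cite{Taylor}. Omniscience goes back to Bishop; for general sets see \cite{Escardo}. In cohesive type theory, Shulman \cite{Shulman} relates discreteness to decidable equality and derives omniscience principles for $\N$ from axioms of cohesion. Elementary axioms for local maps, phrased in terms of a local operator, are given in \cite{AwodeyBirkedal}.
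\end{remark}

We end the introduction with two basic lemmas.

\begin{lemma}\label{LemImplicative}
Let $\Sigma$ be implicative. Then $\Sigma$-subobjects are closed, so $\Sigma$-decidable objects are separated. The subcategory $\Dec_\Sigma(\calE)$ contains $\Sigma$ and is closed under finite products and subobjects.
\end{lemma}
\begin{proof}
For $\sigma\in\Sigma$ we have $j\sigma\le((\sigma\Rightarrow\sigma)\Rightarrow\sigma)=\sigma$. Equality in $\Sigma$ is bi-implication, equality in a finite product is a finite conjunction of equalities, and equality in a subobject is obtained by restriction.
\end{proof}

By \cite[A4.6.6]{Elephant}, if $p^*$ is full and faithful then $p$ is hyperconnected if and only if the discrete objects are closed under subobjects. In that case they are also closed under quotients, and $p_*\Omega\cong\Omega_\calS$. For hyperconnected $p$ we write $\flat X\le X$ for the subobject $p^*p_*X$. Every map from a discrete object to $X$ factors through it. We put $\Sigma_p=\flat\Omega\cong p^*\Omega_\calS$. Whenever $p$ is given and nothing else is said, $\Sigma$ means $\Sigma_p$.

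\begin{lemma}\label{LemSigmaP}
Let $p:\calE\to\calS$ be hyperconnected.
\begin{enumerate}
\item[(a)] The subobject $\Sigma_p$ is implicative and contains $2$. It equals $2$ if and only if $\calS$ is Boolean.
\item[(b)] Every subobject of a discrete object is a $\Sigma_p$-subobject. In particular, discrete objects are $\Sigma_p$-decidable.
\item[(c)] Every dense subobject of an object $X$ contains $\flat X$.
\end{enumerate}
\end{lemma}
\begin{proof}
Every map from a discrete object to $\Omega$ factors through $\Sigma_p$. This gives (b) and, since $2$ and $\Sigma_p\times\Sigma_p$ are discrete, the first part of (a). If $\calS$ is Boolean then $\top:1\to\Sigma_p$ is complemented, so its characteristic map, which is the inclusion $\Sigma_p\to\Omega$, factors through $2$. The converse follows from (b). Finally, if $U\le X$ is dense then $U\wedge\flat X$ is both dense and closed in $\flat X$.
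\end{proof}

\section{The two inclusions of a local hyperconnected map}

We first describe the images of $p^!$ and $p^*$ in terms of $\Sigma_p$, with no further hypothesis. For Boolean $\calS$, the next result is essentially \cite[Proposition~4.5]{Menni18}, and we borrow from there the use of a composite adjunction. For general $\calS$, it is shown in \cite{Menni21} that a hyperconnected $p$ is local if and only if $p_*$ preserves coequalizers.

\begin{proposition}\label{PropLocal}
For a hyperconnected $p:\calE\to\calS$ the following are equivalent:
\begin{enumerate}
\item[(a)] $p$ is local,
\item[(b)] $p_*$ preserves epimorphisms,
\item[(c)] $\flat X$ is dense in $X$ for every $X$.
\end{enumerate}
In this case the essential image of $p^!$ is $\calE_\Sigma$, and a subobject of $X$ is dense if and only if it contains $\flat X$. If $\calS$ is Boolean, the conditions hold if and only if $p_*$ reflects $0$.
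\end{proposition}
\begin{proof}
Left adjoints preserve epimorphisms, so (a) implies (b). Assume (b) and let
\[
W=\{(x,\sigma)\in X\times\Sigma \mid (x\in\flat X)\Rightarrow\sigma\}.
\]
To say that $\flat X$ is dense is to say that the image $V$ of the projection $W\to\Sigma$ is contained in $\{\top\}$. Being a subobject of $\Sigma$, the object $V$ is discrete, so $\flat W\to\flat V=V$ is epic. The map $\flat W\to X$ factors through $\flat X$, so $\sigma=\top$ on $\flat W$. Hence $V\le\{\top\}$, which proves (c).

Assume (c). The description of the dense subobjects follows from Lemma~\ref{LemSigmaP}(c), and it shows that $p_*$ inverts dense monomorphisms. Let $i:\calE_\Sigma\to\calE$ be the inclusion and $L$ its left adjoint. A discrete object $A$ is separated, so the unit $A\to iLA$ is a dense monomorphism and $p_*$ inverts it. Also, $L$ inverts $\flat X\to X$ for every $X$. Thus the unit and the counit of the composite adjunction $Lp^*\dashv p_*i$ are invertible, and $Lp^*$ is an equivalence. As $L\cong(Lp^*)p_*$, the functor $p_*$ has the right adjoint $iLp^*$, whose essential image is $\calE_\Sigma$.

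Let $\calS$ be Boolean, so that $j=\neg\neg$. We have $\flat(\neg\flat X)\le\flat X\wedge\neg\flat X=0$. So if $p_*$ reflects $0$ then $\neg\flat X=0$, which is (c). Conversely, if $0$ is $\neg\neg$-dense in $X$ then $X=0$.
\end{proof}

\begin{proposition}\label{PropShift}
If $p$ is local and hyperconnected, then an object is discrete if and only if it satisfies the shift.
\end{proposition}
\begin{proof}
Let $F=\{\varphi\in\Omega^X\mid\forall x.\,j\varphi(x)\}$ and let $t:1\to F$ name the top subobject of $X$. The shift for $X$ says that $t$ is dense.

The inclusion $\flat F\to\Omega^X$ corresponds to a dense subobject of $\flat F\times X$. If $X$ is discrete then so is this product, and the subobject is the whole of it by Lemma~\ref{LemSigmaP}(c). So $t$ contains $\flat F$ and is dense.

Conversely, the name of the dense subobject $\flat X$ is a global element of $F$, and hence factors through $\flat F$. If $t$ is dense then this name equals $t$, so $\flat X=X$.
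\end{proof}

In particular, the direct image of any local hyperconnected morphism with Boolean codomain is a UIAO for the objects satisfying the double-negation shift and the double-negation sheaves.

\section{Decidable objects and Markov's principle}

Let $\Sigma$ be an implicative subobject of $\Omega$. A map $T\to\Sigma^A$ is the same as a $\Sigma$-subobject $U\le T\times A$. So $A$ is Markov if and only if, for all such $T$ and $U$, the projection $U\to T$ is invertible whenever it is a dense monomorphism. Similarly, $A$ is omniscient if and only if the existential and universal images in $T$ of every such $U$ are $\Sigma$-subobjects. For $\Sigma=2$ it is enough to consider existential images, because then $\forall a.\,\alpha(a)$ is equivalent to $\neg\exists a.\,\neg\alpha(a)$.

\begin{lemma}\label{LemMarkov}
Omniscient objects are Markov. If $X$ is $\Sigma$-decidable and $A\le X$ is dense and Markov, then $A=X$.
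\end{lemma}
\begin{proof}
The first claim holds because $j$ fixes the elements of $\Sigma$. For the second, let $x\in X$ and define $\alpha(a)$ to be $a=x$, for $a\in A$. Then $\alpha\in\Sigma^A$ has at most one witness, and $j(\exists a.\,\alpha(a))$ holds by density. Hence $\exists a.\,\alpha(a)$, that is, $x\in A$.
\end{proof}

Once parameters are allowed, there is a converse.

\begin{proposition}\label{PropParameters}
A $\Sigma$-decidable object $A$ is Markov if and only if, for every $T$, each dense monomorphism in $\calE/T$ from $T^*A$ to a $T^*\Sigma$-decidable object is an isomorphism.
\end{proposition}
\begin{proof}
The functor $T^*:\calE\to\calE/T$ is logical. So $T^*\Sigma$ is implicative with local operator $T^*j$, and $T^*A$ is Markov if $A$ is. One implication is therefore Lemma~\ref{LemMarkov} in $\calE/T$.

For the other, let $T\le\Sigma^A$ consist of those $\alpha$ that have at most one witness and satisfy $j(\exists a.\,\alpha(a))$. We work in $\calE/T$, omit $T^*$ from the notation, and let $\alpha:1\to\Sigma^A$ be the generic element. As $A$ is $\Sigma$-decidable, $a\mapsto\{a\}$ is a monomorphism $A\to\Sigma^A$. Let $X$ be the union of this subobject and $\alpha$. The equations
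\[
\{a\}=\{b\},\qquad \{a\}=\alpha,\qquad \alpha=\alpha
\]
have truth values $a=b$, $\alpha(a)$ and $\top$, the second because $\alpha$ has at most one witness. All three lie in $\Sigma$, so $X$ is $\Sigma$-decidable. The monomorphism $A\to X$ is dense because $j(\exists a.\,\{a\}=\alpha)$ holds. By hypothesis it is invertible, so $\exists a.\,\alpha(a)$ holds for the generic $\alpha$.
\end{proof}

\begin{theorem}\label{ThmMarkov}
For every local hyperconnected $p:\calE\to\calS$ we have $(3)\Leftrightarrow(4)\Rightarrow(5)\Leftrightarrow(6)$. In particular, if $\calS$ is Boolean and the discrete objects are Markov, then $p_*$ is a UIAO for $\Dec(\calE)$ and $\calE_{\neg\neg}$.
\end{theorem}
\begin{proof}
Discrete objects are $\Sigma$-decidable, so Proposition~\ref{PropParameters} gives $(3)\Leftrightarrow(4)$. By Proposition~\ref{PropLocal}, statement (5) says exactly that every $\Sigma$-decidable object is discrete. This is equivalent to (6) by Proposition~\ref{PropShift}. It is also equivalent to the case $T=1$ of (4), because $\flat X$ is the only dense discrete subobject of $X$.
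\end{proof}

We now locate pre-cohesion among these conditions. We use the following result of Menni \cite[Corollary~3.11]{Menni17}: a local hyperconnected $p$ is pre-cohesive if and only if $p^*$ is cartesian closed.

\begin{theorem}\label{ThmOmni}
A local hyperconnected $p:\calE\to\calS$ is pre-cohesive if and only if every discrete object is omniscient. In this case every object of $\calE$ is omniscient, and all of {\rm(1)--(6)} hold.
\end{theorem}
\begin{proof}
Let $p$ be pre-cohesive, and write $u_X:X\to\pi X=p^*p_!X$ for the unit. Its image is discrete, so the universal property of $u_X$ provides a section of the inclusion of that image. Thus $u_X$ is epic. Put $T=\Sigma^X$. Since $\Sigma$ is discrete and $\pi$ preserves finite products, evaluation factors as
\[
T\times X\xrightarrow{\;u_T\times u_X\;}\pi T\times\pi X\xrightarrow{\;e\;}\Sigma .
\]
Let $Q$ be either quantifier. As $u_X$ is epic, $Qx\in X.\,\alpha(x)$ is equivalent to $Qy\in\pi X.\,e(u_T\alpha,y)$. So the map $T\to\Omega$ sending $\alpha$ to $Qx.\,\alpha(x)$ factors through the discrete object $\pi T$, and hence through $\Sigma$. That is, $X$ is omniscient.

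Conversely, let the discrete objects be omniscient. They are Markov by Lemma~\ref{LemMarkov}, so (3)--(6) hold by Theorem~\ref{ThmMarkov}. Let $A$ and $B$ be discrete. For $f,g\in B^A$, the truth value of $f=g$ is $\forall a.\,f(a)=g(a)$, which lies in $\Sigma$ because $B$ is $\Sigma$-decidable and $A$ is omniscient. So $B^A$ is $\Sigma$-decidable and, by (5), discrete. Hence the full and faithful $p^*$ is cartesian closed, and $p$ is pre-cohesive.
\end{proof}

\section{Recovering the base from its truth values}

In this section we start with a topos $\calE$ and an implicative $\Sigma\le\Omega$, and construct the base. The next lemma relativizes \cite[Lemma~1.4]{Menni18}.

\begin{lemma}\label{LemCoreflective}
If $\Dec_\Sigma(\calE)\to\calE$ has a right adjoint, then it is the inverse image of a hyperconnected geometric morphism $p$, and $\Sigma_p=\Sigma$.
\end{lemma}
\begin{proof}
By Lemma~\ref{LemImplicative}, the subcategory is closed under finite limits and subobjects. So it is the topos of coalgebras for a left exact idempotent comonad, and the resulting $p$ is hyperconnected. The object $\Sigma$ is discrete by the same lemma, so $\Sigma\le\Sigma_p$. On the other hand, $\Sigma_p$ is discrete, hence $\Sigma$-decidable. Each $\omega\in\Sigma_p$ is the truth value of $\omega=\top$, so it lies in $\Sigma$.
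\end{proof}

\begin{theorem}\label{ThmIntrinsicUI}
The following are equivalent:
\begin{enumerate}
\item[(a)] there is a UIAO for $\Dec_\Sigma(\calE)$ and $\calE_\Sigma$,
\item[(b)] the inclusion $\Dec_\Sigma(\calE)\to\calE$ has a right adjoint that preserves epimorphisms,
\item[(c)] every object has exactly one dense $\Sigma$-decidable subobject.
\end{enumerate}
In this case the inclusion is the inverse image of a local hyperconnected $p$ with $\Sigma_p=\Sigma$.
\end{theorem}
\begin{proof}
A UIAO is a left adjoint, so (a) implies (b). Under (b), Lemma~\ref{LemCoreflective} and Proposition~\ref{PropLocal} give (a) and the last assertion. They also give (c), since $\flat X$ is the only dense discrete subobject of $X$.

Assume (c), and let $CX$ be the dense $\Sigma$-decidable subobject of $X$. A $\Sigma$-decidable object $A$ has no proper dense subobject, by uniqueness. So the pullback of $CX$ along any map $A\to X$ is all of $A$. Therefore $C$ is right adjoint to the inclusion, with dense counit. Lemma~\ref{LemCoreflective} and Proposition~\ref{PropLocal} give (b).
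\end{proof}

For $\Sigma=2$, the equivalence of (a) and (b) is, by Proposition~\ref{PropLocal}, the one in \cite{Menni18}, and (c) is a version of McLarty's axiom without global elements. Uniqueness in (c) becomes automatic if the subobjects are required to be Markov. In the next statement we identify two hyperconnected morphisms with domain $\calE$ when they have the same discrete objects.

\begin{theorem}\label{ThmClassification}
For every topos $\calE$, the assignment $p\mapsto\Sigma_p$ is a bijection
\begin{enumerate}
\item[(a)] from the local hyperconnected morphisms with domain $\calE$ that satisfy {\rm(4)}, to the implicative $\Sigma$ for which every object has a dense, $\Sigma$-decidable and Markov subobject;
\item[(b)] from the pre-cohesive morphisms with domain $\calE$, to the implicative $\Sigma$ for which every object has a dense, $\Sigma$-decidable and omniscient subobject.
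\end{enumerate}
In both cases the direct image of the morphism corresponding to $\Sigma$ is a UIAO for $\Dec_\Sigma(\calE)$ and $\calE_\Sigma$.
\end{theorem}
\begin{proof}
Let $p$ be as in (a) or (b). By Theorems~\ref{ThmMarkov} and~\ref{ThmOmni}, the subobject $\flat X$ has the required properties and (5) holds. In particular $\Sigma_p$ determines the discrete objects, so the assignment is injective.

Let $\Sigma$ be as in (a). By Lemma~\ref{LemMarkov}, a $\Sigma$-decidable object equals any dense Markov subobject of it. So every $\Sigma$-decidable object is Markov. If $A$ and $B$ are dense $\Sigma$-decidable subobjects of $X$, then $A\wedge B$ is $\Sigma$-decidable, hence Markov, and it is dense in both. The same lemma gives $A=A\wedge B=B$. Theorem~\ref{ThmIntrinsicUI} now provides a local hyperconnected $p$ with $\Sigma_p=\Sigma$ whose discrete objects are the $\Sigma$-decidable ones. It satisfies (3), and hence (4).

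If $\Sigma$ is as in (b), then it is as in (a), and the first step above shows that every $\Sigma$-decidable object is omniscient. So $p$ is pre-cohesive by Theorem~\ref{ThmOmni}.
\end{proof}

The hypothesis of \cite[Corollary~2.6]{Menni18} can thus be expressed by one axiom on $\calE$.

\begin{corollary}\label{CorBoolean}
A topos is stably pre-cohesive over some Boolean topos if and only if every object has a $\neg\neg$-dense decidable subobject $A$ satisfying
\[
\forall\alpha\in 2^A.\,\big((\exists a.\,\alpha(a))\vee(\forall a.\,\neg\alpha(a))\big).
\]
\end{corollary}
\begin{proof}
Without the word `stably', this is the case $\Sigma=2$ of Theorem~\ref{ThmClassification}(b). A pre-cohesive morphism with Boolean codomain is locally connected \cite{Menni24}, and a locally connected pre-cohesive morphism is stably pre-cohesive \cite[Corollary~10.4]{LawvereMenni}.
\end{proof}

We can also say exactly what must replace Booleanness if the original conclusion is to be kept unchanged.

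\begin{corollary}
Let $p:\calE\to\calS$ be a local hyperconnected morphism satisfying {\rm(5)}, for instance a pre-cohesive one. There is a UIAO for $\Dec(\calE)$ and $\calE_{\neg\neg}$ if and only if there is one for $\Dec(\calS)$ and $\calS_{\neg\neg}$.
\end{corollary}
\begin{proof}
As $2\le\Sigma_p$, decidable objects are discrete and $\flat X$ is $\neg\neg$-dense in $X$. Moreover, $p^*$ preserves products and induces isomorphisms of subobject lattices. So the $\neg\neg$-dense decidable subobjects of $X$ correspond bijectively to those of $p_*X$. Since $p_*$ is essentially surjective, the result follows from Theorem~\ref{ThmIntrinsicUI} with $\Sigma=2$.
\end{proof}

\section{A remark about Grothendieck toposes}

From now on $\Sigma=2$. For presheaf toposes the converse of Menni's theorem holds.

\begin{proposition}
If $\calE$ is a presheaf topos and there is a UIAO for $\Dec(\calE)$ and $\calE_{\neg\neg}$, then $\calE$ is stably pre-cohesive over a Boolean topos.
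\end{proposition}
\begin{proof}
By Theorem~\ref{ThmIntrinsicUI} and Corollary~\ref{CorBoolean}, it suffices to show that decidable presheaves are omniscient. These are the presheaves whose restriction maps are injective. By Lemma~\ref{LemSigmaP}(b), all their subobjects are complemented.

Let $f:d\to c$ be an arrow of the site. Let $Q$ be the quotient of the presheaf represented by $c$ that identifies parallel arrows $g$ and $h$ when $D(g)=D(h)$ for every decidable $D$. Then $Q$ is decidable, since $D(k)D(g)=D(k)D(h)$ implies $D(g)=D(h)$. The subpresheaf generated by $[f]$ is therefore complemented. Its complement omits $[f]$, so it omits $[1_c]$. Hence $[1_c]=[fg]$ for some $g$. For decidable $D$ we get $D(g)D(f)=1$ with $D(g)$ injective, so $D(f)$ is bijective.

Now let $D$ be decidable and $U\le T\times D$ complemented. If $(t\cdot f,y)\in U$ then $y=x\cdot f$ for some $x$, and $(t,x)\in U$ because $U$ is complemented. So the image of $U$ in $T$ contains $t$ whenever it contains $t\cdot f$, which means that it is complemented.
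\end{proof}

Following \cite{RS}, say that a non-degenerate topos satisfies (NS) if every non-initial object has a {\em point}, that is, a global element. Let $\calE$ be a Grothendieck topos satisfying (NS), with canonical morphism $\Delta\dashv\Gamma:\calE\to\Set$. The only subterminals are $0$ and $1$, so the subobjects of $\Delta A$ are given by the subsets of $A$. It follows that the canonical morphism is hyperconnected. By Proposition~\ref{PropLocal} it is local, so $\Gamma$ preserves colimits, and a subobject is dense exactly when it contains all the points. Our conditions can then be tested on generators.

\begin{proposition}\label{PropGenerators}
Let $\calE$ be a Grothendieck topos satisfying {\rm(NS)} and $\calG$ a generating set. The morphism $\calE\to\Set$
\begin{enumerate}
\item[(a)] satisfies {\rm(1)} if and only if, for each $c\in\calG$, all unions of complemented subobjects of $c$ are complemented;
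\item[(b)] satisfies {\rm(3)} if and only if each $c\in\calG$ is covered by every family of pairwise disjoint complemented subobjects that jointly contain its points;
\item[(c)] satisfies {\rm(5)} if and only if, for each complemented equivalence relation on an object $c\in\calG$, the equivalence classes of the points cover $c$.
\end{enumerate}
\end{proposition}
\begin{proof}
A map $\alpha:c\to 2^{\Delta A}$ is an $A$-indexed family of complemented subobjects of $c$. The formula $\exists a.\,\alpha(a)$ is interpreted by their union, and $\alpha$ has at most one witness when they are pairwise disjoint. This gives (b) and, by Theorem~\ref{ThmOmni}, also (a).

A decidable object is a union of decidable quotients of generators, so (5) holds if and only if all such quotients are discrete. A quotient $c/R$ is decidable exactly when $R$ is complemented, and it is discrete exactly when its points cover it. Those points lift to $c$ because $\Gamma$ preserves epimorphisms. Pulling them back to $c$ gives (c).
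\end{proof}

Consider the following essentially small categories, each with a distinguished object.
\begin{itemize}
\item $\calC_0$ is the category of countable sets, and $T_0=\N$.
\item $\calC_1$ is the category of countable sets equipped with a Boolean algebra of subsets. Its maps are the functions whose inverse images preserve the chosen subsets. The object $T_1$ is $\N$ with the finite and cofinite subsets.
\item $\calC_2$ is the category of countable compact Hausdorff spaces, and $T_2=\N\cup\{\infty\}$ is the one-point compactification of $\N$.
\end{itemize}
Here finite sets count as countable. Each $\calC_i$ is extensive and has finite products. In $\calC_1$, the summands of an object are its chosen subsets, and the chosen subsets of a product are the finite unions of rectangles with chosen sides.

Let $\calE_i$ be the topos of sheaves on $\calC_i$ for the covers by finite coproduct decompositions; $\calE_0$ is Lawvere's bornological topos. The Yoneda embedding $\calC_i\to\calE_i$ preserves finite products and finite coproducts. In particular $2$ is representable, so the complemented subobjects of a representable are its summands in $\calC_i$. Every family of subobjects covering a representable has a finite subfamily that covers it. A non-initial sheaf has a section over a non-empty object of $\calC_i$, and hence a point. So $\calE_i$ satisfies (NS).

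\begin{proposition}\label{PropExamples}
Over $\Set$, the topos $\calE_0$ does not satisfy {\rm(5)}, the topos $\calE_1$ satisfies {\rm(5)} but not {\rm(3)}, and the topos $\calE_2$ satisfies {\rm(3)} but not {\rm(1)}.
\end{proposition}
\begin{proof}
We apply Proposition~\ref{PropGenerators} to the representables. Each $\{n\}$ with $n\in\N$ is a summand of $T_i$. The points of $T_i$ do not cover it, because no finite number of them do.

The object $T_0$ is thus decidable and not discrete, so (5) fails in $\calE_0$.

In $\calE_1$, the singletons of $T_1$ show that (3) fails. A complemented equivalence relation on an object $c$ of $\calC_1$ is a finite union of rectangles $V_k\times W_k$. The class of $x$ depends only on which $V_k$ contain $x$. So the classes form a finite partition of $c$ into summands, and (5) holds.

In $\calE_2$, statement (3) holds because a partition of a compact space into non-empty clopen sets is finite. The union of the $\{n\}\le T_2$ is not complemented, since its set of points $\N$ is not closed. So (1) fails.
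\end{proof}

\section{Essential morphisms with Boolean codomain}

A connected and locally connected morphism for which the canonical $p_*\to p_!$ is epic has a product-preserving $p_!$ \cite{Johnstone11}. In particular, over $\Set$, every essential, local and hyperconnected morphism is pre-cohesive. Hemelaer and Rogers \cite{HR} showed that this fails over a suitable non-Boolean base. Since stability is redundant over a Boolean base, one might expect that the mere existence of $p_!$ would suffice there for the Unity and Identity. We show that it does not, by a construction that makes each of the preceding examples essential.

Let $G$ be the group of permutations of $\N$. A $G$-set is {\em nominal} if each element is fixed by the pointwise stabilizer of some finite subset of $\N$. Nominal sets form the Schanuel topos $\Nom$, a Boolean Grothendieck topos whose finite limits and colimits are computed as in $\Set$. A nominal set is {\em orbit-finite} if it has finitely many orbits. Each orbit is a quotient of an orbit of some $\N^k$, and $\N^k$ is orbit-finite. So orbit-finite nominal sets are closed under finite products, as well as under finite sums, subobjects and quotients. In particular, each of them has only finitely many invariant equivalence relations.

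Let $\calE$ be a Grothendieck topos satisfying (NS), and let $\calE^G$ be the topos of objects of $\calE$ with an action of the abstract group $G$. Call an object $X$ of $\calE^G$ {\em small} if $\Gamma X$ is an orbit-finite nominal set. Let $\calE'$ be the full subcategory of $\calE^G$ on the objects that are unions of small subobjects.

\begin{lemma}\label{LemEssential}
The category $\calE'$ is a Grothendieck topos, and $\Delta\dashv\Gamma$ induces an essential, local and hyperconnected morphism $p:\calE'\to\Nom$. If $\calE\to\Set$ satisfies {\rm(3)} then so does $p$, and likewise for {\rm(5)}.
\end{lemma}
\begin{proof}
As $\Gamma$ preserves finite limits and all colimits, small objects are closed under finite products, finite sums, subobjects and quotients. Hence $\calE'$ is closed in $\calE^G$ under finite products, arbitrary sums, subobjects and quotients. It is coreflective, the coreflection of an object being the union of its small subobjects. So it is a cocomplete topos whose finite limits and colimits are computed in $\calE$. It is generated by those quotients of a set of generators of $\calE^G$ that lie in $\calE'$, so it is a Grothendieck topos.

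The functor $\Delta$ sends each nominal set to a sum of small objects, and $\Gamma$ sends each object of $\calE'$ to a union of nominal sets. We obtain a geometric morphism $p$ with invertible unit and monic counit. Its direct image reflects $0$, so it is local by Proposition~\ref{PropLocal}. In both $\calE'$ and $\calE$, the dense monomorphisms are those inverted by $\Gamma$.

To construct $p_!$, first let $X$ be small. A discrete quotient $e:X\to\Delta A$ induces a surjection $\Gamma X\to A$, and hence an invariant equivalence relation on $\Gamma X$. Suppose that $e':X\to\Delta A'$ induces the same relation. Then there is an equivariant bijection $h:A\to A'$ such that $(\Delta h)e$ and $e'$ agree on $\Gamma X$. Their equalizer is dense and complemented, so they are equal. Thus $X$ has only finitely many discrete quotients, up to isomorphism. The image of $X$ in their product is a discrete quotient, which we write as $X\to\Delta(p_!X)$. Any map from $X$ to a discrete object has discrete image, so it factors, uniquely, through this quotient.

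An arbitrary $X$ in $\calE'$ is the directed colimit of its small subobjects $Y$. Therefore
\[
\calE'(X,\Delta A)\;\cong\;\lim_Y\,\Nom(p_!Y,A)\;\cong\;\Nom(\operatorname*{colim}_Y\, p_!Y,\,A)
\]
naturally in $A$, and $p$ is essential.

Finally, the forgetful functor $\calE'\to\calE$ reflects isomorphisms. It preserves finite products, complemented subobjects, discrete objects and dense monomorphisms. Suppose that (3) holds in $\calE$, and let $U\le T\times\Delta A$ be a complemented subobject in $\calE'$ whose projection to $T$ is a dense monomorphism. The projection is invertible in $\calE$, and hence in $\calE'$. So $p$ satisfies (3). If (5) holds in $\calE$ and $X$ is decidable in $\calE'$, then the counit $\Delta\Gamma X\to X$ is invertible for the same reason.
\end{proof}

\begin{theorem}\label{ThmStrict}
There are essential, local and hyperconnected geometric morphisms $p_0$, $p_1$, $p_2$ from Grothendieck toposes to the Boolean topos $\Nom$ such that $p_0$ does not satisfy {\rm(5)}, $p_1$ satisfies {\rm(5)} but not {\rm(3)}, and $p_2$ satisfies {\rm(3)} but not {\rm(1)}.
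\end{theorem}
\begin{proof}
Let $p_i:\calE_i'\to\Nom$ be given by Lemma~\ref{LemEssential}. The positive assertions follow from that lemma and Proposition~\ref{PropExamples}.

The group $G$ acts on $T_i$ by permuting $\N$ and, for $i=2$, fixing $\infty$. This makes $T_i$ a small object. The complement of an invariant complemented subobject is invariant, so $T_0$ is decidable in $\calE_0'$. It is not discrete, so $p_0$ does not satisfy (5).

Regard $\N$ as a nominal set with its natural action, and consider
\[
U_i=\coprod_{n\in\N}\{n\}\;\le\;\coprod_{n\in\N}T_i=T_i\times\Delta\N .
\]
This subobject is invariant and complemented, and its projection to $T_i$ is the monomorphism $\Delta\N\to T_i$. For $i=1$ the latter is dense and not invertible, so $\Delta\N$ is not Markov in $\calE_1'$. For $i=2$ it is not complemented, so $\Delta\N$ is not omniscient in $\calE_2'$, and $p_2$ is not pre-cohesive by Theorem~\ref{ThmOmni}.
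\end{proof}

The object $T_0$ has two different dense decidable subobjects, so by Theorem~\ref{ThmIntrinsicUI} no functor at all is a UIAO for the decidable objects and the double-negation sheaves of $\calE_0'$. Hence preservation of products cannot simply be deleted from the theorems of \cite{Menni18,Menni24}. In $\calE_2'$ the UIAO exists and the decidable objects are reflective, but they are not closed under exponentials, since $p_2$ is not pre-cohesive. Under (NS), by contrast, a reflective $\Dec(\calE)$ is always an exponential ideal \cite[Theorem~B]{RS}.

The existence of a functor of pieces is therefore independent of the Unity and Identity. What pre-cohesion supplies is omniscience, and the weaker Markov principle already suffices to recover the abstract sets as the decidable spaces.

\end{document}
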